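\documentclass[11pt]{amsart}

\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{subs}[theorem]{ }
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bL}{\mathbb L}
\newcommand{\uD}{\underline D}
\newcommand{\Zmot}{Z^{\mathrm{mot}}_{\uD}}
\newcommand{\Mhat}{\widehat{\mathcal M}_{\C}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\lctf}{\mathrm{lctf}}
\newcommand{\Rmk}{\mathrm{Rmk}}
\newcommand{\VP}{\mathrm{VP}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

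\title{A short proof that remarkable hyperplanes are polar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\v{C}mrlec, Kurokboev, Shi, and Zuo attached a finite set of remarkable hyperplanes to a log resolution of a tuple of divisors. They showed that this set does not depend on the resolution and consists of polar hyperplanes of the multivariable motivic zeta function. We give a short proof of their theorem in its full generality. Both claims are read off from a single lower limit formed from the codimensions of contact loci.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth irreducible complex variety of dimension $n$, and let $\uD=(D_1,\ldots,D_r)$ be divisors on $X$ whose coefficients may have either sign. When the $D_i$ are given by regular functions, the multivariable monodromy conjecture, cf.\ \cite{Bud15}, ties the polar hyperplanes of the motivic zeta function of $\uD$ to monodromy and to Bernstein--Sato ideals.

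A log resolution provides finitely many candidates for the polar hyperplanes, and it is hard to decide which ones occur. For one regular function, Budur, de Lorenzo Poza, Shi, and Zuo \cite{BPSZ} found a combinatorial sufficient condition. \v{C}mrlec, Kurokboev, Shi, and Zuo \cite{CKSZ} extended it to all tuples $\uD$. For regular functions, the conjecture is now known for the poles obtained in this way, see \cite{BSZ} and \cite[Appendix A]{CKSZ}.

We give a simpler proof of the main theorem of \cite{CKSZ}. It uses only the size of the coefficients of the zeta function.

To state the theorem, fix a log resolution $\rho:Y\to X$. Thus $\rho$ is proper and birational, $Y$ is smooth, and a simple normal crossings divisor $\bigcup_{j\in S}E_j$ contains the exceptional locus and the preimages of the supports of the $D_i$. Write $\rho^*D_i=\sum_jN_{ji}E_j$ and $K_\rho=\sum_j(\nu_j-1)E_j$, so that $\nu_j\geq1$. For $j\in S$, $I\subset S$, and $\bm s\in\R^r$, put
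\[
\bm N_j=(N_{j1},\ldots,N_{jr}),\qquad \ell_j(\bm s)=\bm N_j\cdot\bm s+\nu_j,\qquad
E_I=\bigcap_{j\in I}E_j,\qquad E_I^\circ=E_I\setminus\bigcup_{j\notin I}E_j .
\]
For $\bm p\in\Z^r$, let $\mathscr X_{\bm p}$ be the set of arcs on $X$ of order $p_i$ along $D_i$ for all $i$, and let $\mu(\mathscr X_{\bm p})$ be its motivic volume. The motivic zeta function is
\begin{equation}\label{eqZ}
\Zmot:=\sum_{\bm p\in\Z^r}\mu(\mathscr X_{\bm p})\,\bm T^{\bm p}
=\sum_{I\subset S}[E_I^\circ]\prod_{j\in I}\frac{(\bL-1)\bL^{-\nu_j}\bm T^{\bm N_j}}{1-\bL^{-\nu_j}\bm T^{\bm N_j}},
\end{equation}
where $\bm T^{\bm p}=T_1^{p_1}\cdots T_r^{p_r}$. A factor $1-\bL^{-c}\bm T^{\bm d}$ of a denominator defines the hyperplane $\bm d\cdot\bm s+c=0$ in $\R^r$. The polar hyperplanes are those that no choice of denominator avoids, see \ref{subsPolar}.

\begin{subs}{\bf Remarkable hyperplanes.}
The following notions are from \cite{CKSZ}. By a \emph{lattice} we mean a subgroup of finite index in $\Z^r$. For $I\subset S$ let $N_I=\sum_{j\in I}\Z\bm N_j$; this subgroup need not be a lattice.
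\end{subs}

\begin{definition}\label{defRmk}
Let $\bm a\in\Z^r$ and let $L$ be a lattice. Call $I\subset S$ \emph{$(\bm a,L)$-admissible} if $E_I\neq\varnothing$ and $\bm a\in N_I+L$. The \emph{$(\bm a,L)$-lct polytope} is
\[
\lct^{\bm a,L}(\uD)=\{\bm s\in\R^r\mid \ell_j(\bm s)>0\text{ for every $j$ lying in an $(\bm a,L)$-admissible set}\}.
\]
Let $\lctf^{\bm a,L}(\uD)$ consist of the affine spans of the facets of its closure. The union of these sets over all $(\bm a,L)$ is the set $\Rmk(\uD)$ of \emph{remarkable hyperplanes}.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.5]{CKSZ}}]\label{ThmA}
The following hold for every tuple $\uD$ of divisors on $X$, effective or not.
\begin{enumerate}
\item The set $\Rmk(\uD)$ does not depend on $\rho$.
\item Every element of $\Rmk(\uD)$ is a polar hyperplane of $\Zmot$.
\item There is an integer $N_0>0$ such that, for every positive multiple $N$ of $N_0$,
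\[
\Rmk(\uD)=\bigcup_{\bm a\in\{0,\ldots,N-1\}^r}\lctf^{\bm a,N\Z^r}(\uD).
\]
\end{enumerate}
\end{theorem}

For $r=1$ the remarkable hyperplanes are the negatives of the remarkable numbers, so Theorem~\ref{ThmA} contains \cite[Theorem 1.2]{BPSZ} and its version for rational functions \cite[Theorem 1.17]{CKSZ}.

\begin{subs}{\bf Growth of contact loci.}
Let $C_{\bm p}$ be the codimension of $\mathscr X_{\bm p}$, see \ref{subsVP}. It may be $+\infty$, and its definition involves no resolution.
\end{subs}

\begin{theorem}\label{ThmB}
Let $P=\lct^{\bm a,L}(\uD)$. Then
\[
\lambda^{\bm a,L}(\bm s):=\liminf_{\bm p\in\bm a+L,\ |\bm p|\to\infty}\ (C_{\bm p}+\bm p\cdot\bm s)
\]
equals $+\infty$ for $\bm s\in P$, is finite for $\bm s\in\partial P$, and equals $-\infty$ for $\bm s\notin\overline P$.
\end{theorem}

Part (1) of Theorem \ref{ThmA} follows at once. For part (2), note that such a lower limit can be formed for any series, and is $+\infty$ for a Laurent polynomial. If it is finite at $\bm s$, then it stays finite after multiplication by $1-\bL^{-c}\bm T^{\bm d}$ with $\bm d\in L$, provided $\bm d\cdot\bm s+c\neq0$ (Lemma \ref{lemKey}). So the hyperplanes of any denominator of $\Zmot$ have to cover $\partial P$.

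\begin{example}
Let $X=\mathbb A^1$ and $D=\operatorname{div}(x^2(x-1)^3)$. For $p>0$ we have $C_p=p/3$ if $p\in6\Z$, and $C_p=p/2$ if $p\in2+6\Z$. Hence $\lambda^{0,6\Z}$ is finite only at $-1/3$, and $\lambda^{2,6\Z}$ only at $-1/2$. These are the two poles.
\end{example}

\begin{subs}{\bf Earlier proofs and related work.}
In \cite{CKSZ} each part of Theorem \ref{ThmA} has its own argument. Part (1) is deduced from a description of $\lctf^{\bm a,L}(\uD)$ by extremal rays, which needs convex duality and the computation of a closed convex hull \cite[Theorem 1.9, Lemmas 4.15 and 4.16]{CKSZ}. For part (2), each term of \eqref{eqZ} is projected to the coset $\bm a+L$, the sum is specialized to a general rational line, and the leading Laurent coefficient at the candidate pole is shown to be nonzero \cite[\S4.7, Lemmas 3.15 and 4.5]{CKSZ}. Part (3) is obtained by writing a polytope as an intersection of the polytopes of a smaller lattice \cite[Lemmas 4.2 and 4.9]{CKSZ}. The proofs for $r=1$ in \cite{BPSZ} and \cite[\S3]{CKSZ} compute the series of top-degree terms as a rational function.

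Here Theorem \ref{ThmB} and Lemma \ref{lemKey} replace both of the first two arguments. There is no reduction to one variable, no computation at a pole, and no duality of cones. Part (3) follows from two inclusions. Unlike \cite{BPSZ}, we obtain no information on orders of poles, about which Theorem \ref{ThmA} makes no claim.

Several ingredients are borrowed. Formula \eqref{eqC} for $C_{\bm p}$ goes back to Ein, Lazarsfeld, and Musta\c{t}\u{a} \cite{ELM04}. Theorem \ref{ThmB} is a dual form of \cite[Theorem 1.9]{CKSZ}, which extends \cite[Theorem 1.7]{BPSZ} and Musta\c{t}\u{a}'s formula for the log canonical threshold \cite{Mus02}. The arithmetic progressions in its proof appear in \cite[Lemma 4.16]{CKSZ}, and the step of moving the exponents of a denominator into $L$ appears in \cite[Lemma 4.5]{CKSZ}. Locating a pole from the growth of coefficients is classical. Veys and Z\'u\~niga-Galindo \cite[Theorem 2.7]{VZG08} use the radius of convergence to find the largest real part of a pole of a $p$-adic zeta function, and Lemma \ref{lemKey} is an ultrametric version of this principle, in several variables and along a coset. Poles and coefficients of the motivic zeta function are also compared in \cite{SVV07}. The Poincar\'e specialization is used to detect the largest pole in \cite[\S3.2]{HN18}.
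\end{subs}

\subsection*{AI use.} This paper, including its proofs, was written by an AI system.

\section{Preliminary material}

This section fixes the definitions and recalls the standard computation behind \eqref{eqZ}. No result of \cite{CKSZ} or \cite{BPSZ} is used in what follows.

\begin{subs}{\bf Notation.}
Let $\N=\Z_{\geq0}$. For $\bm u\in\N^S$ put $\supp\bm u=\{j\mid u_j>0\}$, and set
\[
\bm N(\bm u)=\sum_ju_j\bm N_j,\qquad \nu(\bm u)=\sum_ju_j\nu_j,\qquad
\mathcal U=\{\bm u\in\N^S\mid E^\circ_{\supp\bm u}\neq\varnothing\}.
\]
By the normal crossings condition, if $E_I\neq\varnothing$ then $E_I^\circ$ is nonempty of dimension $n-|I|$.
\end{subs}

\begin{subs}{\bf Contact loci.}
Let $\bL=[\mathbb A^1]$, and let $\Mhat$ be the completion of $K_0(\mathrm{Var}_\C)[\bL^{-1}]$ for the dimension filtration. The motivic measure $\mu$ has values in $\Mhat$. It is normalized so that the cylinder of arcs over a constructible set $W$ of $k$-jets has volume $[W]\bL^{-kn}$. The arcs contained in a proper closed subset have volume zero. We use the change of variables formula in the following form, see \cite[Lemmas 3.3 and 3.4]{DL99} and \cite[Corollary 1.7]{ELM04}: if $K_\rho$ has constant finite order $e$ on a cylinder $\mathscr Y$ of arcs on $Y$, then the image of $\mathscr Y$ under $\rho$ is a cylinder of volume $\bL^{-e}\mu(\mathscr Y)$.

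For $\bm u\in\mathcal U$ with support $I$, let $\mathscr Y_{\bm u}$ be the cylinder of arcs on $Y$ of order $u_j$ along $E_j$ for all $j$. Local coordinates give $\mu(\mathscr Y_{\bm u})=[E_I^\circ](\bL-1)^{|I|}\bL^{-\sum_ju_j}$. On $\mathscr Y_{\bm u}$, the order of $K_\rho$ is $\sum_ju_j(\nu_j-1)$ and the vector of orders of the $\rho^*D_i$ is $\bm N(\bm u)$. By the valuative criterion of properness, the images of the $\mathscr Y_{\bm u}$ are disjoint and contain every arc that does not lie in $\rho(\bigcup_jE_j)$. Hence
\begin{equation}\label{eqVol}
\mu(\mathscr X_{\bm p})=\sum_{\bm u\in\mathcal U,\ \bm N(\bm u)=\bm p}[E^\circ_{\supp\bm u}]\,(\bL-1)^{|\supp\bm u|}\,\bL^{-\nu(\bm u)} .
\end{equation}
The sum may be infinite, and it converges because all $\nu_j\geq1$. It is also the coefficient of $\bm T^{\bm p}$ on the right of \eqref{eqZ} when the fractions are expanded as geometric series. This is the meaning of the equality \eqref{eqZ}, cf.\ \cite[Theorem 2.2.1]{DL98}.
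\end{subs}

\begin{subs}{\bf Polar loci.}\label{subsPolar}
As in \cite{CKSZ}, poles are taken over the ring
\[
\mathcal A=\bigl(\C\otimes_\Z\Mhat[\bL^{1/k}\mid k\geq1]\bigr)\bigl[(1-\xi\bL^q)^{-1}\mid q\in\Q\setminus\{0\},\ \xi\text{ a root of unity}\bigr].
\]
A \emph{binomial} is an element $1-\bL^{-c}\bm T^{\bm d}$ with $c\in\Q_{>0}$ and $\bm d\in\Z^r\setminus\{\bm0\}$. Its hyperplane is $\{\bm s\in\R^r\mid\bm d\cdot\bm s+c=0\}$. Let $\mathcal R$ be the ring obtained from $\mathcal A[\bm T^{\pm}]$ by inverting all binomials. The right side of \eqref{eqZ} defines an element of $\mathcal R$, since the denominators with $\bm N_j=\bm0$ are units in $\Mhat$. A hyperplane $H$ is a \emph{polar hyperplane} of $\Zmot$ if, for every expression
\begin{equation}\label{eqExpr}
\Zmot=\frac{Q}{\prod_{i=1}^k(1-\bL^{-c_i}\bm T^{\bm d_i})}\quad\text{in }\mathcal R,\qquad Q\in\mathcal A[\bm T^\pm],
\end{equation}
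$H$ is the hyperplane of one of the binomials in the denominator.
\end{subs}

\begin{remark}
This says that the polar order of \cite[Definition 2.20]{CKSZ} is positive. It also implies the formulation by multiplicities in \cite[Definition 2.18]{CKSZ}. Indeed, write $H=\{\bm v\cdot\bm s+b=0\}$ with $\bm v$ primitive and $b>0$, and put $M=\bL^{-b}\bm T^{\bm v}$. The binomials with hyperplane $H$ are the $1-M^e$ with $e\geq1$. The product of those occurring in \eqref{eqExpr} is, up to sign, a product of powers of the pairwise comaximal elements $M-\xi$, with $\xi$ a root of unity. If all these powers divided $Q$, their product could be cancelled. So if $H$ is polar, some $M-\xi$ divides the denominator to a higher power than it divides $Q$.
\end{remark}

\begin{subs}{\bf Virtual Poincar\'e specialization.}\label{subsVP}
Let $K=\bigcup_{k\geq1}\C((t^{1/k}))$, with its $t$-adic valuation $\ord$. The virtual Poincar\'e polynomial of a nonempty variety $V$ has degree $2\dim V$ and positive leading coefficient. Evaluating it at $t^{-1/2}$ gives a continuous ring homomorphism $\VP:\Mhat\to K$ with $\VP(\bL)=t^{-1}$. The \emph{codimension} of $\mathscr X_{\bm p}$ is
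\[
C_{\bm p}=n+\ord\VP(\mu(\mathscr X_{\bm p})).
\]
Under $\VP$, the term of \eqref{eqVol} indexed by $\bm u$ has order $\nu(\bm u)-n$ and positive initial coefficient. Initial terms therefore cannot cancel, and
\begin{equation}\label{eqC}
C_{\bm p}=\min\{\nu(\bm u)\mid\bm u\in\mathcal U,\ \bm N(\bm u)=\bm p\},\qquad\min\varnothing=+\infty.
\end{equation}

Let $B=\bigcup_{k\geq1}\C[\bm T^\pm]((t^{1/k}))$. Every element of this ring has a unique expansion $\sum_{\bm p\in\Z^r}f_{\bm p}\bm T^{\bm p}$ with $f_{\bm p}\in K$. The ring $B$ contains $K[\bm T^\pm]$, and for $c>0$ the element $1-t^c\bm T^{\bm d}$ is inverted in $B$ by the geometric series. So $\VP$ extends to a ring homomorphism $\mathcal R\to B$ with $\bL^q\mapsto t^{-q}$. By \eqref{eqVol},
\begin{equation}\label{eqVPZ}
\VP(\Zmot)=\sum_{\bm p\in\Z^r}\VP(\mu(\mathscr X_{\bm p}))\,\bm T^{\bm p}.
\end{equation}
\end{subs}

\section{Remarkable hyperplanes}

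Fix $\bm a\in\Z^r$, a lattice $L$, and an integer $m>0$ with $m\Z^r\subset L$. Put $P=\lct^{\bm a,L}(\uD)$. Since $\bm0\in P$, the closure $\overline P$ is defined by the corresponding weak inequalities $\ell_j\geq0$.

\begin{subs}{\bf Proof of Theorem \ref{ThmB} and of Theorem \ref{ThmA}(1).}\label{subsPfB}
By \eqref{eqC},
\begin{equation}\label{eqMin}
C_{\bm p}+\bm p\cdot\bm s=\min\Bigl\{\sum_ju_j\ell_j(\bm s)\Bigm|\bm u\in\mathcal U,\ \bm N(\bm u)=\bm p\Bigr\}.
\end{equation}
If $\bm p\in\bm a+L$, every $\bm u$ in \eqref{eqMin} has admissible support, so only the forms $\ell_j$ defining $P$ contribute. Thus $\lambda^{\bm a,L}\geq0$ on $\overline P$. Moreover $\lambda^{\bm a,L}=+\infty$ on $P$, because $|\bm p|\to\infty$ forces $\sum_ju_j\to\infty$.

Now let $\bm s\notin P$. Choose an admissible $I$ and $j\in I$ with $\ell_j(\bm s)\leq0$, and with $\ell_j(\bm s)<0$ if $\bm s\notin\overline P$. Then $\bm N_j\neq\bm0$, since $\nu_j>0$. By admissibility, some $\bm p_0=\sum_{i\in I}u_i\bm N_i$ with $u_i\in\Z$ lies in $\bm a+L$. Adding multiples of $m$ to the $u_i$, we may assume that they are all positive. The points $\bm p_k=\bm p_0+km\bm N_j$, $k\in\N$, lie in $\bm a+L$ and tend to infinity, and \eqref{eqMin} gives
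\[
C_{\bm p_k}+\bm p_k\cdot\bm s\leq\sum_{i\in I}u_i\ell_i(\bm s)+km\,\ell_j(\bm s).
\]
Hence $\lambda^{\bm a,L}(\bm s)<+\infty$, and $\lambda^{\bm a,L}(\bm s)=-\infty$ if $\bm s\notin\overline P$. This proves Theorem \ref{ThmB}.

Since $\lambda^{\bm a,L}$ does not depend on $\rho$, neither does $P=\{\lambda^{\bm a,L}=+\infty\}$. This proves Theorem~\ref{ThmA}(1).\hfill$\Box$
\end{subs}

For $\bm s\in\R^r$ and $F=\sum_{\bm p}f_{\bm p}\bm T^{\bm p}\in B$, put
\[
\lambda_{\bm s}(F)=\liminf_{\bm p\in\bm a+L,\ |\bm p|\to\infty}\ (\ord f_{\bm p}+\bm p\cdot\bm s).
\]
Then $\lambda_{\bm s}=+\infty$ on $K[\bm T^\pm]$, and $\lambda_{\bm s}(\VP(\Zmot))=\lambda^{\bm a,L}(\bm s)-n$ by \eqref{eqVPZ}.

\begin{lemma}\label{lemKey}
Let $c\in\Q$ and $\bm d\in L$ satisfy $\bm d\cdot\bm s+c\neq0$. If $\lambda_{\bm s}(F)$ is finite, then so is $\lambda_{\bm s}\bigl((1-t^c\bm T^{\bm d})F\bigr)$.
\end{lemma}

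\begin{proof}
Since $\ord$ is a valuation, $\lambda_{\bm s}(F_1\pm F_2)\geq\min\{\lambda_{\bm s}(F_1),\lambda_{\bm s}(F_2)\}$ for all $F_1,F_2\in B$. As for any ultrametric inequality, equality holds when the two values differ. Translation by $\bm d$ preserves $\bm a+L$, so
\[
\lambda_{\bm s}(t^c\bm T^{\bm d}F)=\lambda_{\bm s}(F)+\bm d\cdot\bm s+c\neq\lambda_{\bm s}(F).
\]
Therefore $\lambda_{\bm s}(F-t^c\bm T^{\bm d}F)$ is the smaller of these two finite numbers.
\end{proof}

\begin{subs}{\bf Proof of Theorem \ref{ThmA}(2).}\label{subsPf2}
Take any expression \eqref{eqExpr}, and let $H_1,\ldots,H_k$ be the hyperplanes of its binomials. Since $1-x$ divides $1-x^m$, we may change $Q$ and replace each $(c_i,\bm d_i)$ by $(mc_i,m\bm d_i)$. The $H_i$ stay the same, and now $\bm d_i\in L$. In $B$ we have
\[
\VP(Q)=\VP(\Zmot)\cdot\prod_{i=1}^k(1-t^{c_i}\bm T^{\bm d_i}).
\]
Suppose that some $\bm s\in\partial P$ lies on none of the $H_i$. By Theorem \ref{ThmB}, $\lambda_{\bm s}(\VP(\Zmot))$ is finite. Applying Lemma \ref{lemKey} once for each factor, we find that $\lambda_{\bm s}(\VP(Q))$ is finite. This is impossible, since $\VP(Q)\in K[\bm T^\pm]$.

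Hence $\partial P\subset H_1\cup\cdots\cup H_k$. A facet of $\overline P$ is a convex subset of $\partial P$ of dimension $r-1$, so its affine span is one of the $H_i$.\hfill$\Box$
\end{subs}

\begin{subs}{\bf Proof of Theorem \ref{ThmA}(3).}
Let $H\in\lctf^{\bm a,L}(\uD)$. Then $H=\{\ell_j=0\}$ for some $j$ in an $(\bm a,L)$-admissible set $I$. Choose $\bm b\in N_I\cap(\bm a+L)$, and let $N$ be a positive multiple of $m$. Every $(\bm b,N\Z^r)$-admissible set is $(\bm a,L)$-admissible, and $I$ is $(\bm b,N\Z^r)$-admissible. These two facts give
\[
\lct^{\bm a,L}(\uD)\subset\lct^{\bm b,N\Z^r}(\uD)\subset\{\ell_j>0\}.
\]
So $H$ supports the closure of the middle polytope and meets it in dimension $r-1$. That is, $H\in\lctf^{\bm b,N\Z^r}(\uD)$, and this set depends only on $\bm b$ modulo $N$.

There are at most $|S|$ remarkable hyperplanes. Choose $(\bm a,L)$ and $m$ for each of them, and let $N_0$ be a common multiple of these integers $m$. Then $\Rmk(\uD)$ is contained in the stated union whenever $N_0\mid N$. The opposite inclusion holds by definition.\hfill$\Box$
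\end{subs}

\begin{remark}
The proof also covers two variants stated in \cite{CKSZ}.
\begin{enumerate}
\item The argument in \ref{subsPf2} applies to any numerator in $K[\bm T^\pm]$. So the remarkable hyperplanes are already polar for $\VP(\Zmot)$.
\item For the local zeta function at $x\in X$, one uses the arcs centered at $x$, replaces $E_I^\circ$ by $E_I^\circ\cap\rho^{-1}(x)$, and requires $x\in\rho(E_I)$ in Definition \ref{defRmk}. Then \eqref{eqC} holds up to an error between $0$ and $n$, which does not affect the three cases of Theorem \ref{ThmB}. In the second paragraph of \ref{subsPfB}, first enlarge $I$ to the set of all components through some point of $E_I\cap\rho^{-1}(x)$; this set is still admissible. The rest is unchanged.
\end{enumerate}
\end{remark}

\end{document}
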